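\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\renewcommand{\d}{{\mathrm d}}
\newcommand{\cH}{\mathcal H}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\ct}{ct}
\newcommand{\qede}{\hspace*{\fill}$\Diamond$\medskip}

\begin{document}

\title{A hypergeometric criterion for critical $L$-values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a cusp form of weight $\kappa$ with algebraic coefficients, whose $SL_2(\Z)$-translates span an irreducible representation of dimension $d\le5$. We prove that all critical $L$-values of $f$ are polynomials in Gamma values and hypergeometric series at $1$, provided $\kappa+d\le9$ and $(\kappa,d)\ne(7,2)$. This follows from a general criterion, which also applies to a non-CM newform of weight $10$. We evaluate the critical values of that form, and hence some eighth moments of $K'$, explicitly.
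\end{abstract}

\maketitle

\section{Introduction}

We write
\[
K(k)=\frac{\pi}{2}\,{}_2F_1\bigl(\tfrac12,\tfrac12;1;k^2\bigr),\qquad K'(k)=K(k'),\qquad k'=\sqrt{1-k^2}.
\]
Rogers, Wan and Zucker \cite{RWZ} identified several moments of $K$ and $K'$ with critical $L$-values of cusp forms. Their examples of weights $3$ and $5$ are Gamma products, and those of weight $4$ are hypergeometric series. They asked for an explanation, with Ramanujan's zeta function in mind.

The Gamma products come from complex multiplication (CM). The hypergeometric series are less well understood. Many further examples have been found, for instance in weight $3$ \cite{AGLT,Ro}, weight $4$ \cite{Zu,BKSZ,GLRT} and weight $6$ \cite{LLT}. The proofs typically start from a given series and find a modular parametrization of its integral representation. We know of no earlier evaluation for a non-CM form of weight above $6$.

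In the first part of this paper we start from the cusp form instead. We give a condition on its representation of $SL_2(\Z)$ which forces all of its critical values to be hypergeometric. The condition concerns only the eigenvalues of an element of order $3$. It does not involve the parity of the weight, CM, Hecke operators or the congruence property. In the second part we carry out the method in weight $10$. One outcome is
\begin{equation}\label{eighth}
\int_0^1k(1-k^2+k^4)K'(k)^8\,\d k=\frac{7\sqrt3\,\pi^5}{98304}\,(\Sigma_1-\Sigma_2),
\end{equation}
where
\begin{align*}
\Sigma_1&=\frac{3^{15/2}\,\Gamma^{33}(\frac13)}{2^{47/3}\,\pi^{17}}\sum_{n=0}^\infty(12n+1)\frac{(\frac13)_n^{10}(\frac16)_n(\frac12)_n}{(\frac56)_n^{10}(\frac23)_n\,n!},\\
\Sigma_2&=\frac{9\cdot2^{71/3}\,\pi^{16}}{\Gamma^{33}(\frac13)}\sum_{n=0}^\infty(12n+5)\frac{(\frac23)_n^{10}(\frac12)_n(\frac56)_n}{(\frac76)_n^{10}(\frac43)_n\,n!}.
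\end{align*}
The criterion falls short of Ramanujan's form $\Delta$; the last section explains where it stops.

Moments of $K$ have been computed from Fourier and Legendre expansions by Wan \cite{Wa} and Zhou \cite{Zh}. Our expansions use Jacobi functions \cite{Ko} attached to the differential equation of Kaneko and Zagier \cite{KZ}. The dimension bound was suggested by the rigidity of representations of dimension at most $5$, due to Tuba and Wenzl \cite{TW}, and by Simpson's even and odd families \cite{Si}. Hypergeometric formulas for vector-valued forms of dimensions $2$ and $3$ are described in \cite{FM}, and Bao \cite{Ba} has used systems of translates to compute ratios of critical values.

\section{Critical $L$-values}

Let $f(\tau)=\sum_{n\ge1}a_ne^{2\pi in\tau/N}$ be a cusp form of integer weight $\kappa\ge2$ on a subgroup of finite index in $SL_2(\Z)$. The critical values of $L(f,s)=\sum a_nn^{-s}$ are given by
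\begin{equation}\label{mellin}
\int_0^{i\infty}f(\tau)\tau^{j-1}\d\tau=\Bigl(\frac{iN}{2\pi}\Bigr)^j(j-1)!\,L(f,j),\qquad 1\le j\le\kappa-1 .
\end{equation}
Let $\cH$ be the $\Qb$-algebra generated by the numbers $\Gamma(r)^{\pm1}$, for rational $r>0$, and by the convergent series ${}_{p+1}F_p(1)$ with rational parameters.

\begin{theorem}\label{main}
Suppose that the $a_n$ are algebraic, and that the translates $f|_\kappa\gamma$, $\gamma\in SL_2(\Z)$, span an irreducible representation of dimension $d$. If
\[
d\le5,\qquad \kappa+d\le9,\qquad(\kappa,d)\ne(7,2),
\]
then every critical value of $f$, and of every twist of $f$ by a Dirichlet character, lies in $\cH$.
\end{theorem}

If the span is reducible, the theorem can be applied to each constituent. The irreducible representations of $SL_2(\Z/3)$ and $SL_2(\Z/4)$ have dimension at most $3$. So the theorem covers every cusp form with algebraic coefficients and weight at most $6$ on $\Gamma(3)$ or $\Gamma(4)$. It also covers $\eta^4(\tau)\eta^4(5\tau)$, where $(\kappa,d)=(4,5)$, and $\eta^{16}(\tau)$, where $(\kappa,d)=(8,1)$.

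We record some elements of $\cH$. By a \emph{Gamma term} we mean a function
\[
p(s)\prod_{i=1}^r\frac{\Gamma(s+\alpha_i)}{\Gamma(s+\beta_i)},\qquad p\in\Qb[s],\quad\alpha_i,\beta_i\in\mathbb Q .
\]
An absolutely convergent sum of a Gamma term over $s=b,b+1,\dots$, with $b$ rational, lies in $\cH$. So $\cH$ contains the Hurwitz values $\zeta(j,r)$ for $j\ge2$ and the differences of digamma values at rational points. In particular it contains $\log2$ and $\log3$, as well as $\pi^{\pm1}$. It follows that the Laurent coefficients of a Gamma term at a rational point lie in $\cH$, because Euler's constant cancels.

To state the criterion behind Theorem \ref{main}, let $S\tau=-1/\tau$, $T\tau=\tau+1$ and $U=TS$. Then $U$ has order $3$ and fixes $\rho=e^{\pi i/3}$. Put
\[
\tau=\tfrac12+it,\qquad x=-\frac{j(\tau)}{1728},\qquad\xi=x^{1/3},\qquad y=\sqrt{1+x}.
\]
On the ray $t>\sqrt3/2$, which joins $\rho$ to $i\infty$, the function $x$ increases from $0$ to $\infty$; we take the real branches there. The functions $\xi$ and $y$ are multiples of $E_4/\eta^8$ and $E_6/\eta^{12}$, so they are holomorphic in the upper half plane. Moreover $\xi$ is a local coordinate at $\rho$, and
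\[
\xi\circ U=\omega\xi,\qquad \xi\circ S=\xi,\qquad y\circ U=y,\qquad y\circ S=-y,
\]
where $\omega$ is a primitive cube root of unity.

A \emph{system} is a finite-dimensional $\Qb$-space $A$ of meromorphic functions on the upper half plane, with poles only in the orbit of $\rho$, such that:
\begin{enumerate}
\item[(a)] $A$ is stable under $u\mapsto u\circ\gamma$ for $\gamma\in SL_2(\Z)$, and is absolutely irreducible;
\item[(b)] for large $\operatorname{Im}\tau$, each $u\in A$ is a finite sum of terms $x^{-a}(\log x)^j\Phi(1/x)$, where $a\in\mathbb Q$ and $\Phi$ is a convergent power series over $\cH$;
\item[(c)] $A$ has a basis of functions which near $\rho$ have the form $C\xi^m\Phi(x)$, where $C\in\cH$ and $\Phi$ is a power series over $\Qb$ with $\Phi(0)\neq0$.
\end{enumerate}
Let $A_i$ be the span of the basis elements with $m\equiv i\pmod3$. This is the $\omega^i$-eigenspace of $U$. We call $a$ a \emph{logarithmic exponent} of $A$ if a term with $j\ge1$ occurs in (b).

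\begin{theorem}\label{criterion}
Let $A$ and $B$ be systems of holomorphic functions. Suppose that $a+b+\frac16\notin\Z$ whenever $a$ and $b$ are logarithmic exponents of $A$ and $B$ respectively. Suppose also that for some $i$,
\begin{equation}\label{cond}
\max(\dim A_i,\ \dim B_{2-i})=1 .
\end{equation}
If $g\in A$, $h\in B$, and $gh\eta^4\d\tau$ decays exponentially at the cusps $0$ and $i\infty$, then
\[
\int_0^{i\infty}g\,h\,\eta^4\,\d\tau\in\cH .
\]
\end{theorem}

The basic systems come from the classical identity $E_4^{1/4}={}_2F_1(\frac1{12},\frac5{12};1;1728/j)$. Together with $\d x/\d t=2\pi xE_6/E_4$, it gives
\begin{equation}\label{Q0}
Q_0:=x^{-1/12}{}_2F_1\bigl(\tfrac1{12},\tfrac5{12};1;-\tfrac1x\bigr)=12^{1/4}e^{-\pi i/12}\eta^2,\qquad\frac{3\,\d\xi}{y}=2\pi Q_0^2\,\d t .
\end{equation}
The translates of $Q_0$ span the solutions of its hypergeometric equation, and the eigenvectors of $U$ among them are $(t\pm\sqrt3/2)Q_0$. These are therefore multiples of the local solutions
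\[
\varphi={}_2F_1\bigl(\tfrac1{12},\tfrac1{12};\tfrac23;-x\bigr),\qquad\psi=\xi\,{}_2F_1\bigl(\tfrac5{12},\tfrac5{12};\tfrac43;-x\bigr).
\]
The value of $Q_0$ at $\rho$ is $\Omega=\Gamma(\frac13)/\bigl(\Gamma(\frac5{12})\Gamma(\frac{11}{12})\bigr)$. Comparing leading terms by means of \eqref{Q0}, we find
\begin{equation}\label{phipsi}
\bigl(t+\tfrac{\sqrt3}2\bigr)Q_0=\sqrt3\,\Omega\,\varphi,\qquad\bigl(t-\tfrac{\sqrt3}2\bigr)Q_0=\frac{3}{2\pi\Omega}\,\psi .
\end{equation}

We shall twice use the following fact about representations of $PSL_2(\Z)$.
\begin{quote}
$(*)$ If an eigenvector $v$ of $T$ lies in the sum of two eigenspaces of $U$, then $v$ generates a subrepresentation of dimension at most $2$ inside that sum.
\end{quote}
Indeed, the span of $v$ and $Uv$ is stable under $U$. It is also the span of $v$ and $Sv$, so it is stable under $S$.

\begin{proof}[Proof of Theorem \ref{main}, assuming Theorem \ref{criterion}]
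The function $f/\eta^{2\kappa}$ is algebraic over $\mathbb C(x)$ and has algebraic coefficients at the cusp, so it is algebraic over $\Qb(x)$. The same holds for its translates. Let $V$ be their $\Qb$-span. Let $\mathcal P_n$ be the space of functions $\eta^{2n}p(\tau)$ with $p\in\Qb[\tau]$ of degree at most $n$. For $m+n=\kappa-2$, put
\begin{equation}\label{AB}
A=V\mathcal P_m,\qquad B=\mathcal P_n .
\end{equation}
These are systems. A subgroup of finite index acts trivially on $V$ and absolutely irreducibly on $\mathcal P_m$, which gives (a). Property (b) holds because $2\pi i\tau-\pi i+\log(1728x)$ is a power series in $1/x$ over $\mathbb Q$. Property (c) follows from \eqref{phipsi}. The products $gh\eta^4$ include all the functions $(f|_\kappa\gamma)\tau^j$ with $0\le j\le\kappa-2$.

If $\kappa\le6$, take $m=0$; then $A$ has no logarithmic exponents. Otherwise $\kappa\in\{7,8\}$ and $d=1$, and we take $n=3$. Here $a+b+\frac16\in\Z$ would mean that $T$ fixes $f$. The character of $f$ would then be trivial, which is impossible for a nonzero cusp form of these weights. In all cases $\dim A$ and $\dim B$ are at most $5$, and their sum is at most $8$.

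In an irreducible representation of dimension $D\ge2$, an eigenspace of $U$ meets each eigenspace of $S$ trivially, so it has dimension at most $D/2$. By $(*)$, all three eigenvalues of $U$ occur when $D\ge3$. So the number of classes $i$ whose eigenspace has dimension at most $1$ is three for $D\le3$, two for $D=4$, and one for $D=5$. Hence some $i$ has $\dim A_i\le1$ and $\dim B_{2-i}\le1$. If both spaces vanish, then $A$ and $B$ have dimension at most $2$, and we may instead take any $i$ with $A_i\ne0$. This proves \eqref{cond}.

Theorem \ref{criterion} and \eqref{mellin} now give the result for $f$. A twisted critical value is a $\Qb[\pi]$-linear combination of integrals $\int_r^{i\infty}f\tau^j\d\tau$ with $r\in\mathbb Q$. Manin's continued fraction decomposition \cite{Ma} reduces these to the integrals $\int_0^{i\infty}(f|_\kappa\gamma)\tau^j\d\tau$.
\end{proof}

\begin{example}
Let $r>-2$ be rational, and let $m,n\ge0$ be integers with $m+n\le4$. Then
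\begin{equation}\label{family}
\int_0^1k\,(kk')^r\,K(k)^mK'(k)^n\,\d k\in\cH .
\end{equation}
To see this, put $k^2=\lambda(\tau)$ and $\kappa=m+n+2$. We have $K=\frac\pi2\theta_3^2$, $K'=-i\tau K$ and $16\eta^{12}=\lambda(1-\lambda)\theta_3^{12}$. Up to an algebraic factor and a power of $\pi$, the integral is therefore
\[
\int_0^{i\infty}\bigl(\lambda(1-\lambda)\bigr)^{r/2+1-\kappa/6}\,\eta^{2\kappa}\tau^n\,\d\tau .
\]
The translates of the first factor span a space of dimension at most $3$. We apply Theorem \ref{criterion} to its constituents, with $B=\mathcal P_{\kappa-2}$. For general $r$ the group involved is not a congruence subgroup. The two weight $5$ evaluations of \cite{RWZ} correspond to $(m,n)=(0,3)$ with $r=0$ and $r=-\frac32$. \qede
\end{example}

\section{Proof of the criterion}

Put
\[
\d\mu=\frac{\d x}{\xi y},\qquad\partial=\xi^2y\frac{\d}{\d x},\qquad Z=\xi\partial,
\]
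\[
\mathcal D=\xi^{-1}\partial^2+\tfrac1{144}=x(1+x)\frac{\d^2}{\d x^2}+\bigl(\tfrac23+\tfrac76x\bigr)\frac{\d}{\d x}+\tfrac1{144}.
\]
By \eqref{Q0}, $\partial$ is a multiple of $\eta^{-4}\d/\d\tau$, so it preserves holomorphy. With respect to $\d\mu$, the operator $\mathcal D$ is formally self-adjoint, and the adjoint of $Z$ is $Z^*=-Z-\frac23y$. The equation $\mathcal Du=s^2u$ has the solution
\[
Q_s=x^{-s-1/12}\,{}_2F_1\bigl(s+\tfrac1{12},s+\tfrac5{12};1+2s;-\tfrac1x\bigr),
\]
and $Q_s/\Gamma(1+2s)$ is entire in $s$. Let
\[
N(s)=\frac{\Gamma(s+\frac7{12})\Gamma(s+\frac{11}{12})}{\Gamma(1+2s)},\qquad\nu(s)=\frac{N(s+\frac12)}{N(s-\frac12)},\qquad c(s)=\frac{\Gamma(\frac23)\Gamma(2s)}{\Gamma(s+\frac1{12})\Gamma(s+\frac7{12})}.
\]
We need the following classical formulas. They are the recurrences of the Legendre functions, Kummer's connection formula, Euler's integral, and the Mellin transform of ${}_2F_1$ (applied after Euler's transformation).
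\begin{gather}
yQ_s=Q_{s-\frac12}+\nu(s)Q_{s+\frac12},\quad ZQ_s=-\bigl(s+\tfrac1{12}\bigr)Q_{s-\frac12}+\bigl(s-\tfrac1{12}\bigr)\nu(s)Q_{s+\frac12},\label{contig}\\
\Phi_s:=Q_{-s}+\frac{c(-s)}{c(s)}Q_s=\frac1{c(s)}\,{}_2F_1\bigl(\tfrac1{12}+s,\tfrac1{12}-s;\tfrac23;-x\bigr),\label{kummer}\\
N(s)Q_s=\frac{\Gamma(s+\frac{11}{12})}{\Gamma(s+\frac5{12})}\int_0^1z^{s-\frac7{12}}(1-z)^{s-\frac5{12}}(x+z)^{-s-\frac1{12}}\,\d z,\label{euler}\\
N(s)\int_0^\infty x^eQ_s\,\d\mu=\Gamma(e+1)\Gamma\bigl(e+\tfrac23\bigr)\frac{\Gamma(s-e-\frac1{12})}{\Gamma(s+e+\frac{13}{12})}.\label{power}
\end{gather}
The last two are used for large $\operatorname{Re}s$ and $e>-\frac23$.

Call a system \emph{reduced} if $\dim A_2\le1$ and every exponent $m$ in (c) is at least $-1$. For such a system, the transform of the eigenfunction in $A_2$ is a Gamma product.

\begin{theorem}\label{gamma}
Let $A$ be reduced. If $A_2=0$, then a nonzero polynomial in $\mathcal D$ annihilates $A$. If $A_2$ is spanned by $w=Cx^e(1+O(x))$, then $W(s)=\int_0^\infty Q_sw\,\d\mu$ satisfies
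\begin{equation}\label{W}
N(s)W(s)=C\,\Gamma(e+1)\Gamma\bigl(e+\tfrac23\bigr)\prod_{i=1}^r\frac{\Gamma(s+s_i)}{\Gamma(s+1-s_i)}
\end{equation}
for certain algebraic numbers $s_i$, and the product is a Gamma term.
\end{theorem}

\begin{proof}
Let $\mathbf u$ be the vector formed from the basis in (c), with the constants $C$ removed. Since
\[
\mathcal D\xi^m=\tfrac19m(m-1)\xi^{m-3}+O(\xi^m),
\]
the operator $\mathcal D$ creates no poles in the components with $m\equiv0,1\pmod3$. It also preserves transformation laws and the order of growth at the cusp. Holomorphic vectors with a fixed transformation law and a fixed order of growth form a finite-dimensional space, as they are sections of a coherent sheaf on the compactified $j$-line. If $A_2=0$, all the vectors $\mathcal D^i\mathbf u$ lie in such a space, which proves the first claim.

Now let $\dim A_2=1$, and consider the $2n+2$ vectors $\mathcal D^i(y\mathbf u)$ and $\mathcal D^i(Z^*\mathbf u)$ with $0\le i\le n$. They share a transformation law and a bound on growth. Only one component can have a pole at $\rho$, and its polar part has at most $n+1$ terms. So they span a space of dimension at most $n+O(1)$, and are dependent for large $n$. Their expansions at $\rho$ have algebraic coefficients. Hence there are polynomials $p,q$ over $\Qb$, not both zero, with
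\begin{equation}\label{relation}
p(\mathcal D)(yw)+q(\mathcal D)(Z^*w)=0 .
\end{equation}

Integrate \eqref{relation} against $Q_s\,\d\mu$ for large $\operatorname{Re}s$, taking Hadamard's finite part at $x=0$. At that point the exponents of $w$ lie in $\frac23+\Z$ and those of $Q_s$ in $\{0,\frac13\}+\Z$. The boundary terms in an integration by parts carry a further factor $x^{2/3}$. Their exponents are thus never integers, and they contribute nothing. Set $P(s)=p(s^2)+(s-\frac1{12})q(s^2)$, which is nonzero. By \eqref{contig},
\begin{equation}\label{rec}
P(s)\,(NW)\bigl(s+\tfrac12\bigr)+P(-s)\,(NW)\bigl(s-\tfrac12\bigr)=0 .
\end{equation}

For large real $s$ we have $Q_s>0$ by \eqref{euler}. Also $w-Cx^e=O(x^{e+1}+x^M)$ on $(0,\infty)$ for some $M>e+1$. So \eqref{power} gives
\begin{equation}\label{asymp}
N(s)W(s)\sim C\,\Gamma(e+1)\Gamma\bigl(e+\tfrac23\bigr)s^{-2e-7/6}\qquad(s\to+\infty).
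\end{equation}
In view of \eqref{rec}, $P$ has odd degree $r$. Write it as a multiple of $\prod(s+\frac12-s_i)$. The quotient of the two sides of \eqref{W} then has period $1$ and is asymptotic to a power of $s$. It must be identically $1$.

Finally, termwise integration of (b) shows that $W$ has poles only at rational points. If $s_i$ is irrational, there is no pole at $-s_i-n$ for large $n$. So the class of $-s_i$ modulo $\Z$ contains at least as many of the $s_j$ as the class of $s_i$. By symmetry, the irrational $s_j$ can be arranged in pairs with integer sum. These pairs contribute a rational function whose zeros and poles are irrational. It has no poles, so it is a polynomial.
\end{proof}

For a function with an expansion of the shape (b), let $\ct$ denote the coefficient of $x^0(\log x)^0$. From now on, an integral $\int_0^\infty$ that diverges at infinity means $\ct\int_0^x$.

\begin{theorem}\label{series}
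Let $A$ and $B$ be reduced systems, at least one of which consists of holomorphic functions. Suppose that $a+b-\frac16\notin\Z$ whenever $a$ and $b$ are logarithmic exponents of $A$ and $B$ respectively. Then
\[
\int_0^\infty uv\,\d\mu\in\cH\qquad\text{for all }u\in A,\ v\in B_2 .
\]
\end{theorem}

\begin{proof}
We may assume $v\ne0$. Write $W_B(s)=\int_0^\infty Q_sv\,\d\mu$, which is given by Theorem \ref{gamma}.

\emph{Step 1: expansion in the $Q_s$.} The residue of $(s-\sigma)^{-j-1}Q_s$ at $s=\sigma$ equals $x^{-\sigma-1/12}(-\log x)^j/j!$ plus smaller powers of $x$. Removing leading terms one at a time, we obtain a unique formal expansion
\begin{equation}\label{expansion}
u=\sum_\sigma\Res_{s=\sigma}C_\sigma(s)Q_s .
\end{equation}
Here $\sigma$ runs over finitely many rational progressions $\sigma_0+\Z_{\ge0}$, and $C_\sigma$ is a polynomial in $1/(s-\sigma)$ over $\cH$ without constant term.

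Each single term of \eqref{expansion}, integrated against $v\,\d\mu$, gives an element of $\cH$. Indeed, $\int_0^xQ_sv\,\d\mu-W_B(s)$ is a series of terms $x^{-s-\sigma'}(\log x)^j$ with $\sigma'$ rational. Its coefficients are rational functions of $s$ over $\cH$ with rational poles. We continue this identity in $s$, multiply by $C_\sigma$, and take the residue and the constant term. The Laurent coefficients of $W_B$ lie in $\cH$ by \eqref{W} and the duplication formula, so the claim follows.

If $A_2=0$, a polynomial in $\mathcal D$ annihilates $u$. Then $u$ is a combination of $s$-derivatives of the two local solutions of $\mathcal Du=s^2u$ at $x=0$. By the connection formulas it is a finite combination of Laurent coefficients of $Q_s$. So \eqref{expansion} terminates, and we are done.

Now let $w$ span $A_2$. The functions $w\circ T^m$ span $A$. Otherwise some eigenvector of $T$ in the dual of $A$ would vanish on $A_2$, and by $(*)$ it would generate a proper subrepresentation. So we may take $u=w\circ T^m$. Note that $Q_s\circ T^m=e^{2\pi im(s+1/12)}Q_s$.

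\emph{Step 2: the coefficients of $w$.} Let $W$ be the transform of $w$, and put
\[
G(s)=W(-s)+\frac{c(-s)}{c(s)}W(s).
\]
We claim that for $u=w$, the principal part of $G$ at $\sigma$ is $-C_\sigma$, provided that $\sigma>0$ and $-\sigma$ does not occur in \eqref{expansion}.

Let $[f_1,f_2]$ denote the value of $f_2\partial f_1-f_1\partial f_2$ at $x=1$. Let $w_M$ be $w$ minus the terms of \eqref{expansion} with $\sigma<M$. Green's formula gives
\[
W(s)=\int_0^1Q_sw\,\d\mu+\int_1^\infty Q_sw_M\,\d\mu+\sum_{\sigma<M}\Res_{z=\sigma}C_\sigma(z)\frac{[Q_s,Q_z]}{z^2-s^2},
\]
first for large $\operatorname{Re}s$, and then for $\operatorname{Re}s>-M$ by continuation. In the strip $0<\operatorname{Re}s<M$, the function $G$ is given by the same expression with $\Phi_s$ in place of $Q_s$. The two integrals are then holomorphic, by \eqref{kummer}. Since $[\Phi_z,Q_z]=[Q_{-z},Q_z]=2z$, the last fraction is $1/(z-s)$ plus a holomorphic function near $s=z=\sigma$. This proves the claim.

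Put $\Lambda(s)=\Gamma(s+\frac1{12})\Gamma(s+\frac5{12})N(s)W(s)/\Gamma(2s)$, which is finite and nonzero for large $\operatorname{Re}s$. By \eqref{W} and the reflection formula, the two summands of $G$ are $\lambda_1\Lambda$ and $\lambda_2\Lambda$, where
\begin{align*}
\lambda_1(s)&=\frac{\sin\pi(\frac7{12}-s)\sin\pi(\frac{11}{12}-s)}{\pi\sin2\pi s}\prod_{i=1}^r\frac{\sin\pi(s_i+s)}{\sin\pi(s_i-s)},\\
\lambda_2(s)&=-\frac{\sin\pi(\frac7{12}-s)\sin\pi(\frac1{12}-s)}{\pi\sin2\pi s}.
\end{align*}
The irrational $s_i$ cancel in pairs. So $\lambda(s)=e^{2\pi im(s+1/12)}(\lambda_1+\lambda_2)$ has period $1$, and its Laurent coefficients at rational points lie in $\cH$. Apart from finitely many terms, the expansion of $u=w\circ T^m$ is $-\sum_\sigma\Res_{s=\sigma}\lambda\Lambda Q_s$.

\emph{Step 3: termwise integration.} Compute the residues on circles of a fixed small radius. On these circles $\lambda\Lambda/N=O(\sigma^{-2e-7/6})$. By \eqref{euler}, the series converges geometrically on compact subsets of $\operatorname{Re}x>0$, and also near $x=\infty$. Its sum has the same expansion at infinity as $u$, so it equals $u$ for all $x>0$.

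Let $v$ have order $x^{e'}$ at $0$. Both $e$ and $e'$ lie in $-\frac13+\Z_{\ge0}$ and one of them is positive, so $e+e'\ge\frac13$. By \eqref{euler}, on the circles $|N(s)Q_s|$ is at most a constant times its value at $\operatorname{Re}s$. By \eqref{power}, the integral of the absolute value of the $\sigma$th term against $|v|\,\d\mu$ is $O(\sigma^{-3})$. So we may integrate termwise. The tail of the series contributes
\begin{equation}\label{tail}
-\sum_\sigma\Res_{s=\sigma}\lambda(s)H(s),\qquad H=\Lambda W_B=2s\,\frac{\Gamma(s+\frac1{12})\Gamma(s+\frac5{12})}{\Gamma(s+\frac{11}{12})\Gamma(s+\frac7{12})}\,(NW)(NW_B).
\end{equation}
Up to a factor in $\cH$, the function $H$ is a Gamma term, and $H(s)=O(s^{-3})$.

\emph{Step 4: multiple poles.} Fix one progression $\beta+\Z_{\ge0}$, with $\beta$ large, and let $\lambda$ have poles of order $J+1$ on it. It remains to prove that
\begin{equation}\label{deriv}
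\sum_{n\ge0}H^{(j)}(\beta+n)\in\cH\qquad(0\le j\le J).
\end{equation}
This is clear for $J=0$, so let $J\ge1$. We first show that $H$ vanishes to order at least $J$ at $\beta-n$ for large $n$.

Suppose that the part of $w$ with exponents in $\sigma_0+\frac1{12}+\Z$ contains no logarithm. Its integral against $Q_{-s}\,\d\mu$ over $[X,\infty)$, for large $X$, has the form
\[
\sum_{n\ge0}\frac{a_n(s)X^{s-\sigma_0-n}}{\sigma_0+n-s},
\]
where $(1-2s)_na_n(s)$ is a polynomial. For large $n$, the function $a_n$ is regular at $\sigma_0+n$. All other poles there come from the simple poles of $Q_{-s}$. So $W(-s)$ has at most a simple pole at $\sigma_0+n$ for large $n$. The same argument applies to $v$ and $W_B$.

Now $\lambda_2$ has only simple poles, so $\lambda_1$ has poles of order $J+1\ge2$ on $\beta+\Z$. Since $W(-s)=\lambda_1\Lambda$, this has two consequences. First, $\Lambda$ vanishes to order $J+1$ at $\beta-n$ for large $n$. Second, $A$ has a logarithmic exponent in $\frac1{12}+\beta+\Z$. By hypothesis $B$ has none in $\frac1{12}-\beta+\Z$, so $W_B$ has at most a simple pole at $\beta-n$ for large $n$. This gives the asserted vanishing of $H$.

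We finish with a bilateral sum, a device also used in \cite[Sec.~3]{Zu}. Let
\[
E(z)=\sum_{n\in\Z}H(z+n).
\]
By the reflection formula, $H(s)$ is a periodic quotient of sines times a multiple of a Gamma term in $-s$. With Stirling's formula, this shows that $E$ is meromorphic, has period $1$, has finitely many poles modulo $\Z$, all rational, and is bounded as $\operatorname{Im}z\to\pm\infty$. So $E$ is a rational function of $e^{2\pi iz}$ whose denominator has algebraic coefficients. Its values at rational points outside finitely many classes modulo $\Z$ lie in $\cH$. By Lagrange interpolation, so do all its Laurent coefficients at $\beta$.

Compare coefficients of $(z-\beta)^j$ in the definition of $E$. Each individual term contributes an element of $\cH$. The terms with $n$ large and negative vanish to order at least $J\ge j$. Together they contribute either zero, or the leading coefficient of the sine quotient times an ordinary sum of a Gamma term, which again lies in $\cH$. This proves \eqref{deriv}.
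\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
By \eqref{Q0}, $\eta^4\d\tau$ is an algebraic multiple of $\d\mu/(\pi\xi)$. To $g\otimes h\in A\otimes B$ we attach the holomorphic differential $\theta=gh\,\d\mu/\xi$, and we let $SL_2(\Z)$ act on $A\otimes B$ compatibly with pullback. Then $U$ acts on $A_l\otimes B_m$ by $\omega^{l+m+1}$. If $F$ is a primitive of $\theta$, put
\begin{equation}\label{RI}
R(\theta)=\ct F-F(\rho),\qquad I(\theta)=\ct F-\ct(F\circ U^{-1})=R(\theta)-R\bigl((U^{-1})^*\theta\bigr).
\end{equation}
Since $U^{-1}(i\infty)=0$, we have $I(\theta)=\int_0^{i\infty}\theta$ when $\theta$ decays at both cusps. We prove that $I$ maps all of $A\otimes B$ into $\cH$.

Let $j=2-i$. We claim that $A\otimes B$ is the sum of four subspaces: the $U$-invariants, the $S$-invariants, $A\otimes B_j$ and $A_i\otimes B$. Let $\ell$ be a bilinear form vanishing on all four. It can only pair $A_{i+1}$ with $B_{j+1}$, and $A_{i+2}$ with $B_{j+2}$. So its left and right kernels are stable under $U$. They are stable under $S$, because $\ell(g\circ S,h\circ S)=\pm\ell(g,h)$. The kernels contain $A_i$ and $B_j$, one of which is nonzero. Irreducibility gives $\ell=0$, which proves the claim.

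If $\theta$ is $U$-invariant, then $I(\theta)=0$. If $\theta$ is $S$-invariant, then $F\circ S=F$, because $S$ has a fixed point. Hence $I(\theta)=\ct F-\ct(F\circ T^{-1})$. This involves only $\pi$ and the coefficients of positive powers of $\log x$ in $F$, so it lies in $\cH$ by (b).

The last two subspaces are stable under $U$, so by \eqref{RI} it suffices to show that $R$ maps them into $\cH$. If $(i,j)\equiv(0,2)$, then $\xi^{-1}A$ and $B$ are reduced, and we apply Theorem \ref{series} to this pair in both orders. The case $(2,0)$ is symmetric.

If $(i,j)\equiv(1,1)$, put $u=\xi g$ and $v=\xi h$, so that $\theta=uv\,\d\mu/x$. The systems $\xi A$ and $\xi B$ are reduced and holomorphic. Let
\[
\tilde u=(1+x)\Bigl(\frac{\d u}{\d x}-\frac u{3x}\Bigr).
\]
This operation commutes with $SL_2(\Z)$, annihilates $\xi$, and creates poles only in the orbit of $\rho$. So it maps each of $\xi A$ and $\xi B$ to zero or to a reduced system, and it preserves the eigenspaces of $U$. Direct differentiation gives
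\[
\frac{uv}x\,\d\mu=3\,\d\Bigl(\frac{yuv}{\xi}\Bigr)-\bigl(\tfrac52uv+3\tilde uv+3u\tilde v\bigr)\d\mu .
\]
The function $yuv/\xi$ vanishes at $\rho$, and its constant term lies in $\cH$. Theorem \ref{series} applies to the other three terms. So $R(\theta)\in\cH$.
\end{proof}

\begin{remark}
By \eqref{W}, the summand $H$ in \eqref{tail} is a constant times $s\prod_\alpha\Gamma(s+\alpha)/\Gamma(s+1-\alpha)$. The series produced by the method are therefore very-well-poised, like the ${}_7F_6$ which appears in \cite{RWZ}. \qede
\end{remark}

\section{A weight $10$ case and eighth moments}

Theorem \ref{criterion} reaches beyond the range of Theorem \ref{main}. Let $f=\eta^{12}E_4$. Then
\[
f(2\tau)=q+228q^3-666q^5-6328q^7+\cdots\qquad(q=e^{2\pi i\tau})
\]
is the newform of weight $10$ and level $4$. It does not have CM, since the coefficient of $q^3$ is nonzero. The criterion applies with $A=\xi\mathcal P_4$, $B=\mathcal P_4$ and $i=0$. Besides $\Sigma_1$ and $\Sigma_2$ from the introduction, we need
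\[
\Sigma_0=\sum_{n=0}^\infty(4n+1)\frac{(\frac12)_n^{10}(\frac13)_n(\frac23)_n}{n!^{10}\,(\frac56)_n(\frac76)_n}.
\]

\begin{theorem}\label{ten}
We have
\[
L(f,5)=\frac{\sqrt3\,\pi}{110592}\,(\Sigma_1-\Sigma_2),\qquad L(f,4)=\frac{\Sigma_1+\Sigma_2-54\pi^4\Sigma_0}{11520}.
\]
The other critical values follow from these: the numbers $M_j=j!\,L(f,j+1)/\pi^{j+1}$ satisfy
\begin{equation}\label{manin}
M_{8-j}=M_j,\qquad M_0=\tfrac{21}2M_4,\qquad M_2=2M_4,\qquad M_1=\tfrac72M_3 .
\end{equation}
\end{theorem}

\begin{proof}
Let $\Pi(t)=(t^2-\frac34)^2$. By \eqref{phipsi}, the space $(\mathcal P_4)_2$ is spanned by a multiple of
\[
w=\varphi^2\psi^2=\tfrac{4\pi^2}{27}\,Q_0^4\,\Pi(t)=x^{2/3}(1+O(x)).
\]
We first find its transform. The functions $\varphi$ and $\psi$ satisfy $\partial^2u=Vu$ with $V=-\xi/144$. So $w$ is annihilated by the fourth symmetric power
\[
\mathcal L=\partial^5-20V\partial^3-30V'\partial^2+(64V^2-18V'')\partial+64VV'-4V''',
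\]
where primes denote $\partial$. We have $\partial\xi=y/3$ and $\partial y=\xi^2/2$. Writing $u_n=(\mathcal D-\frac1{144})^nu$, we get
\[
\partial^2u=\xi u_1,\qquad\partial^3u=Zu_1+\tfrac13yu_1,\qquad\partial^5u=\xi\bigl(Zu_2+\tfrac43yu_2+\tfrac12Zu_1+\tfrac19yu_1\bigr).
\]
Hence $\xi^{-1}\mathcal L=y\,p(\mathcal D)+Z\,q(\mathcal D)$ with $p$ and $q$ quadratic. This operator is skew-adjoint for $\d\mu$, so \eqref{relation} holds with $\deg P=5$. The operator in \eqref{relation} sends $x^{-s-1/12}$ to $P(s-\frac12)x^{5/12-s}$ plus smaller powers. Since $w$ begins with $x^{-1/3}\log^4x$, the polynomial $P(s-\frac12)$ has a fivefold zero at $s=\frac14$. So \eqref{W} becomes
\[
N(s)W(s)=\frac{4\pi}{9\sqrt3}\,\frac{\Gamma^5(s+\frac14)}{\Gamma^5(s+\frac34)}.
\]
With the abbreviation $\Gamma(a\pm s)=\Gamma(a+s)\Gamma(a-s)$, put
\[
Y(s)=W(s)W(-s)=\frac{16\pi^2}{243}\,\frac{\Gamma(\frac14\pm s)^5}{\Gamma(\frac34\pm s)^5}\,\frac{2\pi s}{\sin(2\pi s)\,\Gamma(\frac7{12}\pm s)\Gamma(\frac{11}{12}\pm s)}.
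\]

In the expansion \eqref{expansion} of $w$, every $\sigma$ lies in $\frac14+\Z_{\ge0}$, and the second summand of $G$ is regular at these points. So $w=-\sum_\sigma\Res_{s=\sigma}W(-s)Q_s$. Inserting a factor $e^{2\pi im(s-1/4)}$ replaces $\Pi(t)$ by $\Pi(t-im)$. Any function $\lambda$ of period $1$ which is regular at $\frac14$ agrees there to fifth order with a combination of these factors. Inserting $\lambda$ therefore replaces $\Pi$ by the polynomial
\[
\Pi_\lambda=\lambda\Bigl(\frac14-\frac1{2\pi}\frac{\d}{\d t}\Bigr)\Pi .
\]
For a polynomial $p$, put $J(p)=-i\int_{\sqrt3/2}^\infty f(\frac12+it)\,\Pi(t)p(t)\,\d t$. Integrating termwise against $w\,\d\mu$, as in Step 3, and using \eqref{Q0}, we obtain
\begin{equation}\label{master}
\frac{256\pi^5}{81\sqrt3}\,J(\Pi_\lambda)=-\sum_{n\ge0}\ \Res_{s=n+1/4}\lambda(s)Y(s).
\end{equation}

Let $X=\tan\pi(s-\frac14)$. We use three choices of $\lambda$:
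\[
\renewcommand{\arraystretch}{2.1}
\begin{array}{|c|c|c|c|}\hline
\lambda&\Pi_\lambda&\text{residue at }\frac1{12}&\text{residue at }\frac5{12}\\ \hline\hline
X^4&\frac32&0&0\\
\dfrac{3X(1-X^2)}{(3-X^2)(1-3X^2)}&-2t^3-\frac{13}2t&-\dfrac3{32\pi}&-\dfrac3{32\pi}\\
\dfrac{3(1-X^4)}{(3-X^2)(1-3X^2)}&\Pi+10t^2+\frac{29}2&\dfrac{\sqrt3}{8\pi}&-\dfrac{\sqrt3}{8\pi}\\[6pt] \hline
\end{array}
\]
For the first choice the poles in \eqref{master} are simple, and we get $J(1)=\Sigma_0/32$.

The other two are odd functions of $s$, because $s\mapsto-s$ sends $X$ to $1/X$. Since $Y$ is even, the integral of $\lambda Y$ along the imaginary axis vanishes. Also $\lambda Y=O(|s|^{-5})$ at a fixed distance from $\frac1{12}\Z$. So the residues of $\lambda Y$ in the right half plane sum to zero. The poles of $Y$ in $\frac12\Z$ are cancelled by zeros of $\lambda$, and the poles of $\lambda$ at $n+\frac7{12}$ and $n+\frac{11}{12}$ are cancelled by zeros of $Y$. Thus the right side of \eqref{master} is the sum of the residues at $n+\frac1{12}$ and $n+\frac5{12}$. The reflection and duplication formulas give
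\[
\sum_{n\ge0}Y\bigl(n+\tfrac1{12}\bigr)=\frac{16\pi^2}{243}\Sigma_1,\qquad\sum_{n\ge0}Y\bigl(n+\tfrac5{12}\bigr)=-\frac{16\pi^2}{243}\Sigma_2 .
\]
Consequently
\begin{equation}\label{Jseries}
J\bigl(2t^3+\tfrac{13}2t\bigr)=\frac{\sqrt3\,(\Sigma_1-\Sigma_2)}{512\pi^4},\qquad J(\Pi+10t^2+1)=\frac{\Sigma_1+\Sigma_2}{128\pi^4}-\frac{27}{64}\Sigma_0 .
\end{equation}

It remains to express the left sides through $M_j=\int_0^\infty f(iz)z^j\d z$. In the basis $(t-\frac{\sqrt3}2)^m(t+\frac{\sqrt3}2)^{4-m}$, the coefficient of $\Pi$ in $1,t,t^2,t^3$ is $\frac23,0,-\frac16,0$ respectively. It therefore vanishes for both polynomials $p$ in \eqref{Jseries}. For these, $\theta=f\,\Pi p\,\d\tau$ has no $U$-invariant component. Using \eqref{RI} and $I\circ S^*=-I$, we get
\[
3R(\theta)=I(\theta-U^*\theta)=I(\theta+T^*\theta).
\]
Since $R(\theta)=-J(p)$ and $f(\tau+1)=-f(\tau)$, this says
\[
J(p)=\frac23\int_0^\infty f(iz)\,\operatorname{Im}\,(\Pi p)\bigl(z+\tfrac i2\bigr)\,\d z .
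\]
For our two polynomials the imaginary parts are
\begin{equation}\label{imag}
7z^6-16z^2+3\qquad\text{and}\qquad4z^7+14z^5-37z^3+9z .
\end{equation}

The relation $f(-1/\tau)=-\tau^{10}f(\tau)$ gives $M_{8-j}=M_j$. Next apply $I(\theta+U^*\theta+U^{*2}\theta)=0$ to $\theta=f\tau\,\d\tau$ and $\theta=f\tau^2\d\tau$. Separating real and imaginary parts gives
\[
2M_0-28M_2+35M_4=0,\qquad 2M_1=7M_3,\qquad2M_0-18M_2+15M_4=0,
\]
which proves \eqref{manin}. By \eqref{imag}, the left sides of \eqref{Jseries} are $9M_4=216L(f,5)/\pi^5$ and $15M_3=90L(f,4)/\pi^4$. The theorem follows.
\end{proof}

\begin{example}
Numerically, $L(f,5)\approx1.661$ and $L(f,4)\approx2.544$. The substitution $z=K'/K$, with $16f=k^2k'^2(1-k^2+k^4)\theta_3^{20}$, gives
\[
\int_0^1k(1-k^2+k^4)K(k)^{8-j}K'(k)^j\,\d k=\frac{\pi^9}{32}M_j\qquad(0\le j\le8).
\]
So Theorem \ref{ten} evaluates all nine of these moments. The case $j=8$ is \eqref{eighth}. \qede
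\end{example}

\section{Higher weight cases and conclusion}

By \eqref{phipsi}, the dimension of $(\mathcal P_n)_i$ is the number of integers in $[0,n]$ congruent to $i$ modulo $3$. For $n\ge5$ it is at least $2$ for every $i$. When $\kappa\ge11$, any splitting \eqref{AB} has $m\ge5$ or $n\ge5$, and so fails \eqref{cond}. Weight $10$ is thus the exact limit of this construction. In particular, we have not decided whether the critical values of Ramanujan's $\Delta$ lie in $\cH$.

\subsection{Conclusion}

Hypergeometric critical values are not tied to even weight. They occur whenever the period integrand factors as in Theorem \ref{criterion}. A simple eigenvalue at the elliptic point $\rho$ turns a differential equation into the first order recurrence \eqref{rec}, and the well-poised shape of the series comes from the symmetry $s\mapsto-s$. Two questions remain.

\begin{enumerate}
\item Condition \eqref{cond} is sufficient, and we do not claim that it is necessary. Can the exception $(\kappa,d)=(7,2)$ in Theorem \ref{main} be removed? Do the critical values of $\eta^{18}$, $\eta^{20}$, $\eta^{22}$ and $\Delta=\eta^{24}$ lie in $\cH$?

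\item We expect that the series in Theorem \ref{ten} cannot be combined into Gamma products, because $f$ has no CM. This is a transcendence question, and the methods used here do not address it.
\end{enumerate}

\end{document}
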